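# A Short Proof of the Equilibrium Characterization in Selection Problems with Strategic Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emelianov, Gast and Loiseau (EC 2022) study a contest in which two groups of candidates, with different costs of effort and different evaluation noise, compete for a fixed share of positions. Their main theorem describes the equilibrium when the reward $S$ is large. The selection threshold equals the *dropout threshold* of one group, and that group mixes between a high effort and a vanishing one.

In this paper, we give a short, self-contained proof of this theorem. A change of variable makes uniqueness immediate, and a single expansion of the dropout threshold, $\sqrt{2S/C}-\sigma\sqrt{\ln S}+o(1)$, ranks the groups both by cost and by noise. The proof needs no fixed-point theorem and no implicit differentiation. It also corrects the statement at one boundary value of the selection size.

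## 1 Introduction

In admission or hiring, candidates choose how much to invest before they are evaluated. Groups may differ in what this investment costs them and in how accurately they are assessed. Since positions are limited, both differences affect who ends up being selected.

Emelianov, Gast and Loiseau [3] model this situation as a population game. Their main result [3, Theorem 2] gives the equilibrium strategies for large rewards, and their large-reward conclusions on discrimination and demographic parity are computed from it.

The original proof relies on six lemmas and a separate existence and uniqueness theorem. It follows three branches of critical points of the payoff. It differentiates the best response, a threshold-update map, and the dropout threshold, the last with respect to both the reward and the noise. It also uses l'Hôpital's rule and Kakutani's theorem. This raises the question that we address: *can the equilibrium be read directly from the optimality conditions of a single candidate?*

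**The margin as the decision variable.** We let a candidate choose a *margin*, the number of standard deviations by which their effort exceeds the threshold. The selection probability depends on the margin alone, and the threshold acts as a linear price on it. A higher threshold therefore lowers every selection probability, so at most one threshold can fill the positions exactly. It remains to exhibit that threshold.

**Overview of our results.** **We prove the equilibrium characterization** (Theorem 1), including existence and uniqueness, from three short lemmas:

- Optimal margins decrease strictly with the threshold (Lemma 1).
- For large rewards, optimal margins stay far from zero and change sign at a single threshold (Lemma 2).
- This threshold is $\sqrt{2S/C}-\sigma\sqrt{\ln S}+o(1)$, where $C$ is the cost coefficient and $\sigma$ is the standard deviation of the score (Lemma 3).

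The complete proof consists of Sections 3.3, 4.1 and 4.2 and Appendices A.1 and A.2. It invokes no result of [3].

**We also correct two statements.** Theorem 2 of [3] assigns to the wrong case the value $\alpha=p_1$, where the selection size equals the mass of the stronger group. We prove all its conclusions for every other $\alpha$, and we determine the equilibrium at this value too. Separately, uniqueness for *all* rewards [3, Theorem 1] fails for exceptional parameters, and we prove a corrected version.

**Implications of our results.** The expansion quantifies the finding of [3] that cost dominates noise: cost acts at order $\sqrt S$, and noise at order $\sqrt{\ln S}$. The boundary correction leaves the discrimination theorem of [3] intact. When costs differ, however, it reverses the effect of demographic parity on selection quality at $\alpha=p_1$.

*Outline.* Section 2 reviews earlier work, and Section 3 sets up the game. Section 4 contains the main theorem and its consequence for discrimination. Sections 5 and 6 treat demographic parity and arbitrary rewards, and Section 7 discusses the scope of the argument.

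## 2 Related work

**Selection with strategic candidates.** The model, the dropout threshold and the theorem are due to Emelianov, Gast and Loiseau [3], who build on the group-dependent noise of Phelps [7]. Theirs is the only earlier proof that we know. We keep four of its ingredients: the standardized variable, the bound on the Gaussian density at a best response, the indifference equation at the dropout threshold, and the use of the budget constraint to find the mixing weight. We differ in optimizing over the standardized variable, using the density bound at all thresholds at once, and extracting an additive $o(1)$ estimate from indifference.

Celis et al. [2] characterize a related two-group contest. Their groups differ in valuations and their evaluation is noiseless, so their result does not cover the present one.

**Large contests.** Noisy tournaments go back to Lazear and Rosen [4]. Morgan, Tumlinson and Várdy [6] show that accurate ranking in a large contest leads contestants to mix between competing and dropping out. Valvassori Bolgè [9] studies contest design in their framework. Azrieli and Chambers [1] axiomatize selection by a market-clearing cutoff and prove uniqueness for identical agents with concave payoffs. In our setting, agents are heterogeneous and concavity fails for large rewards.

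**Monotone comparative statics.** Lemma 1 uses the classical device of adding two optimality inequalities; see Topkis [8] and Milgrom and Shannon [5] for the general theory. Optimal efforts are not monotone in the threshold, which is why we apply the device to margins.

## 3 The model

### 3.1 Candidates and decision-maker

We recall the model of [3]. A unit mass of candidates is split into groups $G\in\{1,2\}$ of masses $p_G\in(0,1)$. A member of group $G$ who chooses effort $m\ge0$ pays $C_Gm^2/2$, with $C_G>0$, and obtains a quality $W\sim\mathcal N(m,\eta^2)$.

The decision-maker sees $m$, and sees $W$ up to an independent centered Gaussian error of variance $\hat\sigma_G^2$. The candidate's score is the posterior mean $\tilde W$ of $W$, so that
$$\tilde W\sim\mathcal N(m,\sigma_G^2),\qquad \sigma_G^2=\frac{\eta^4}{\eta^2+\hat\sigma_G^2}.$$
Our $\sigma_G$ is written $\tilde\sigma_G$ in [3]. A *larger* noise $\hat\sigma_G$ gives a *smaller* $\sigma_G$. The fraction $\alpha\in(0,1)$ of candidates with the highest scores receive a reward $S>0$.

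### 3.2 The population game

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Against a threshold $\theta$, effort $m$ yields the payoff
$$u_G(m;\theta)=S\,\Phi\Big(\frac{m-\theta}{\sigma_G}\Big)-\frac{C_Gm^2}{2}.\tag{1}$$
Its maximizers over $m\ge0$ are the *best responses*. When there is only one, we call it $b_G(\theta)$.

**Definition 1 (Nash equilibrium).** Effort distributions $(\mu_1,\mu_2)$ form an equilibrium with threshold $\theta$ if each $\mu_G$ is supported on the best responses of group $G$ to $\theta$ and
$$p_1\bar x_1+p_2\bar x_2=\alpha,\qquad\text{where }\ \bar x_G=\int\Phi\Big(\frac{m-\theta}{\sigma_G}\Big)\,d\mu_G(m).\tag{2}$$

We call $\bar x_G$ the *selection rate* of group $G$, and the left side of (2) the *selected mass*. Equation (2) says that $\theta$ is the $(1-\alpha)$-quantile of the scores, so this is the definition used in [3].

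### 3.3 Uniqueness of the equilibrium threshold

We omit the index $G$ when discussing one group. The *margin* of effort $m$ is $z=(m-\theta)/\sigma$, and its selection probability is $\Phi(z)$. In this variable,
$$u=g(z)-C\sigma\theta z-\frac{C\theta^2}{2},\qquad g(z)=S\Phi(z)-\frac{C\sigma^2z^2}{2},\tag{3}$$
where $g$ does not depend on $\theta$.

Viewed on all of $\mathbb R$, the payoff (1) has positive derivative for $m\le0$ and tends to $-\infty$ as $m\to\infty$. So best responses exist and are positive, and their margins are exactly the maximizers of (3) over $z\in\mathbb R$. Every best response satisfies
$$S\phi(z)=C\sigma m,\tag{4}$$
$$-zm\le\sigma,\tag{5}$$
$$0<m<R:=\sqrt{2S/C}.\tag{6}$$
Here (4) is the first-order condition $g'(z)=C\sigma\theta$. Inequality (5) is the second-order condition $-Sz\phi(z)\le C\sigma^2$, rewritten with (4). The upper bound in (6) follows from $u(m;\theta)\ge u(0;\theta)>0$.

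**Lemma 1 (Monotonicity).** *If $z$ and $z'$ are margins of best responses to thresholds $\theta<\theta'$, then $z>z'$. Consequently, all equilibria have the same threshold.*

*Proof.* Optimality in (3) gives
$$C\sigma\theta\,(z-z')\ \le\ g(z)-g(z')\ \le\ C\sigma\theta'(z-z'),$$
so $z\ge z'$. Equality is impossible because $g'(z)=C\sigma\theta\ne C\sigma\theta'=g'(z')$. Under best responses, each group thus has a strictly smaller selection rate at $\theta'$ than at $\theta$, and (2) cannot hold at both. ∎

## 4 Equilibrium characterization and resulting discrimination

In this section and the next, limits are taken as $S\to\infty$ with all other parameters fixed. We need one fact on Gaussian tails, concerning the Mills ratio:
$$\frac{\Phi(-t)}{\phi(t)}=\int_0^\infty e^{-ts-s^2/2}\,ds\quad\text{decreases to }0\text{ as }t\text{ increases to }\infty.\tag{7}$$

### 4.1 Properties of the best response

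Call a best response *high* if its margin is positive and *low* if its margin is negative. The next lemma, proved in Appendix A.1, shows that these two kinds are far apart and that a candidate switches between them once.

**Lemma 2 (Best response for large $S$).**

*(i) Uniformly over all thresholds and best responses, $|z|\to\infty$ and $\Phi(-|z|)=o(S^{-1/2})$. In particular, uniformly, high best responses have selection probability tending to $1$, and low ones have selection probability and effort tending to $0$.*

*(ii) For large $S$, there is a* dropout threshold *$\theta^{\mathrm d}$ with exactly two best responses, a low one $b^{\min}$ and a high one $b^{\max}$. Every other threshold has a unique best response, which is high if $\theta<\theta^{\mathrm d}$ and low if $\theta>\theta^{\mathrm d}$.*

At the dropout threshold, the high effort earns the same small payoff as the low one, so its cost must be close to $S$. This determines the effort, and (4) then determines its margin. The computation is in Appendix A.2.

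**Lemma 3 (Dropout threshold for large $S$).** *We have $b^{\max}=\sqrt{2S/C}+o(1)$ and*
$$\theta^{\mathrm d}=\sqrt{2S/C}-\sigma\sqrt{\ln S}+o(1).\tag{8}$$

### 4.2 Equilibrium strategy

As in [3], we label the groups so that
$$C_1<C_2,\qquad\text{or}\qquad C_1=C_2\ \text{ and }\ \hat\sigma_1>\hat\sigma_2\ \ (\text{that is, }\sigma_1<\sigma_2).\tag{9}$$
In both cases, (8) gives $\theta_1^{\mathrm d}>\theta_2^{\mathrm d}$ for large $S$. The following is Theorem 2 of [3], with the boundary case corrected.

**Theorem 1 (Equilibrium strategies).** *Assume (9) and let $\alpha\in(0,1)$. For all sufficiently large $S$, the game has exactly one equilibrium.*

*(i) If $\alpha<p_1$, its threshold is $\theta_1^{\mathrm d}$.*

- *Group 1 puts weight $\tau_1\in(0,1)$ on $b_1^{\max}$ and the rest on $b_1^{\min}$, and $\tau_1\to\alpha/p_1$.*
- *All of group 2 plays $b_2(\theta_1^{\mathrm d})$, which tends to $0$.*

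*(ii) If $\alpha\ge p_1$, its threshold is $\theta_2^{\mathrm d}$.*

- *All of group 1 plays $b_1(\theta_2^{\mathrm d})$, and $b_1(\theta_2^{\mathrm d})/\theta_2^{\mathrm d}\to1$.*
- *Group 2 puts weight $\tau_2\in(0,1)$ on $b_2^{\max}$ and the rest on $b_2^{\min}$, and $\tau_2\to(\alpha-p_1)/p_2$.*

*Proof.* Let $k=1$ in case (i) and $k=2$ in case (ii), and set $\theta=\theta_k^{\mathrm d}$. Since $\theta_1^{\mathrm d}>\theta_2^{\mathrm d}$, Lemma 2 shows that the other group has a single best response to $\theta$. It is low, and so tends to $0$, if $k=1$. It is high if $k=2$.

The only freedom at $\theta$ is therefore the weight $\tau\in[0,1]$ that group $k$ puts on $b_k^{\max}$. The selected mass $M(\tau)$ is affine and strictly increasing. By Lemma 2(i), uniformly in $\tau$,
$$M(\tau)\to\begin{cases}p_1\tau&\text{if }k=1,\\ p_1+p_2\tau&\text{if }k=2.\end{cases}\tag{10}$$
For large $S$, this gives $M(1)>\alpha$ in both cases and $M(0)<\alpha$ in case (i).

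In case (ii), let $z_1>0$ be the margin of $m_1=b_1(\theta)$, and let $z_2<0$ be the margin of $b_2^{\min}$. Since $\theta<m_1<R_1$, both $\theta$ and $m_1$ are of order $\sqrt S$. Then (4) gives $z_1^2=\ln S+O(1)$, so $m_1/\theta=1+\sigma_1z_1/\theta\to1$. Again by (4),
$$\frac{\phi(z_2)}{\phi(z_1)}=\frac{C_2\sigma_2\,b_2^{\min}}{C_1\sigma_1\,m_1}\to0 .$$
Hence $|z_2|>z_1$ for large $S$, and (7) yields $\Phi(z_2)/\Phi(-z_1)\le\phi(z_2)/\phi(z_1)\to0$. Therefore, for large $S$,
$$M(0)=p_1-p_1\Phi(-z_1)+p_2\Phi(z_2)<p_1\le\alpha.\tag{11}$$

In both cases, exactly one $\tau_k\in(0,1)$ solves $M(\tau_k)=\alpha$, and (10) gives its limit. This is the only equilibrium with threshold $\theta$, and Lemma 1 excludes every other threshold. ∎

**The boundary case.** In [3], the value $\alpha=p_1$ belongs to case (i). That statement is false, since the threshold there is $\theta_2^{\mathrm d}<\theta_1^{\mathrm d}$. Inequality (11) explains why. Even when all of group 1 competes, some of its members miss the threshold, and too few low-effort members of group 2 pass it to replace them. The threshold must fall until group 2 is willing to compete.

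### 4.3 Discrimination at equilibrium

Let $\bar\mu_G$ be the mean equilibrium effort of group $G$. Both parts of [3, Theorem 3] now follow, with no correction needed.

**Theorem 2 (Discrimination for large rewards).** *Under (9),*
$$\lim\frac{\bar\mu_2}{\bar\mu_1}=\lim\frac{\bar x_2}{\bar x_1}=\frac{\max(\alpha-p_1,0)}{1-p_1}<1 .$$
*For large $S$, group 2 therefore has the lower mean effort and the lower selection rate.*

*Proof.* Let $\theta$ be the equilibrium threshold, and let $m$ be an effort played at equilibrium. By Theorem 1 and Lemmas 2 and 3, $m/\theta$ and $\Phi(z)$ both tend to $1$ if $m$ is high, and both tend to $0$ if $m$ is low. So $\bar\mu_G/\theta$ and $\bar x_G$ both converge to the limiting share of group $G$ that plays high. These shares are $(\alpha/p_1,\,0)$ in case (i) and $(1,\,(\alpha-p_1)/p_2)$ in case (ii). ∎

## 5 Effects of the demographic parity mechanism

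Under demographic parity, each group has its own threshold, and (2) is replaced by $\bar x_1=\bar x_2=\alpha$. Let $Q^{\mathrm{un}}$ and $Q^{\mathrm{dp}}$ be the equilibrium values of $\mathrm E[W\,\mathbf 1\{\text{selected}\}]$ without and with this constraint. The same argument recovers Theorems 4 and 5 of [3], with the boundary corrected in the latter.

**Corollary 1 (Strategies and selection quality under parity).** *For large $S$, the constrained game has a unique equilibrium. Group $G$ faces the threshold $\theta_G^{\mathrm d}$ and mixes between $b_G^{\max}$ and $b_G^{\min}$, with weight tending to $\alpha$ on the former. Under (9), with $c=\sqrt{C_1/C_2}$,*
$$\lim\frac{Q^{\mathrm{un}}}{Q^{\mathrm{dp}}}=\begin{cases}1/(p_1+cp_2)&\text{if }\alpha<p_1,\\ c/(p_1+cp_2)&\text{if }\alpha\ge p_1.\end{cases}$$

*Proof.* At $\theta_G^{\mathrm d}$, the rate $\bar x_G$ is affine and strictly increasing in the weight $\tau$ on $b_G^{\max}$, and it tends to $\tau$ uniformly. For large $S$, exactly one weight thus gives $\bar x_G=\alpha$, and this weight tends to $\alpha$. The monotonicity in Lemma 1 excludes other thresholds.

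A candidate with effort $m$ and margin $z$ contributes
$$\mathrm E[W\mathbf 1\{\tilde W\ge\theta\}]=\mathrm E[\tilde W\mathbf 1\{\tilde W\ge\theta\}]=m\Phi(z)+\sigma\phi(z).$$
In either equilibrium, this is $o(1)$ for a low effort and $\theta(1+o(1))$ for a high one. Hence $Q^{\mathrm{un}}\sim\alpha R_k$, with $k$ as in the proof of Theorem 1, and $Q^{\mathrm{dp}}\sim\alpha(p_1R_1+p_2R_2)$. Finally, $R_2/R_1=c$. ∎

When $C_1<C_2$ and $\alpha=p_1$, the limit is below $1$, so parity improves the selection. The limit stated in [3, Theorem 5] for this value is above $1$. The ratio of the mean efforts of group 1 in [3, Corollary 2(ii)] changes in the same way at this value, from $1/p_1$ to $c/p_1$.

## 6 Complementary results

Theorem 1 did not require a general existence theorem. For completeness, we record what holds for every reward.

**Theorem 3 (Arbitrary rewards).** *For all parameter values, an equilibrium exists and its threshold is unique. The equilibrium itself is unique if at most one group has more than one best response to that threshold. There are parameters, with $\hat\sigma_1\ne\hat\sigma_2$, for which there is a continuum of equilibria.*

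The proof is in Appendix A.3. The last assertion shows that [3, Theorem 1] needs a proviso: if the two dropout thresholds coincide, equation (2) cannot determine two mixing weights. By (8), they never coincide for large $S$ when the other parameters are fixed and satisfy (9).

## 7 Concluding discussion

The large-reward equilibrium follows from the optimality conditions (4)–(6), the monotonicity of margins and one indifference equation. We end with two comments on scope.

*Other decision-makers.* The proof of Theorem 1 uses only that the score is $\mathcal N(m,\sigma_G^2)$. With (9) read in terms of $\sigma_G$, it therefore covers two variants suggested in [3]: a group-dependent quality variance, and ranking by the raw estimate. In the latter, $\sigma_G^2=\eta^2+\hat\sigma_G^2$, so the role of noise is reversed.

*Other costs and noise.* Lemma 1 uses the quadratic cost but not the Gaussian shape. That shape enters through the convexity of $\phi$ in its tails and through the tail estimates. We have not examined which other distributions lead to the same equilibrium structure.

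## A Missing proofs

### A.1 Proof of Lemma 2

*Part (i).* By (4) and (6), every best response to every threshold satisfies
$$\phi(z)<\sigma\sqrt{2C/S}.$$
Hence $|z|\to\infty$ uniformly, and (7) gives $\Phi(-|z|)=o(\phi(z))=o(S^{-1/2})$. For a low best response, (5) gives $m\le\sigma/|z|\to0$.

*Part (ii).* Take $S$ so large that all optimal margins satisfy $|z|>1$. Since $g'''(z)=S(z^2-1)\phi(z)$, the function $g'$ is strictly convex on $(-\infty,-1)$ and on $(1,\infty)$. It thus takes the value $C\sigma\theta$ at most twice on each half-line. Two maximizers of (3) on one half-line would, by Rolle's theorem, give a third such point between them. So each threshold has at most one high and at most one low best response.

Consider the set of $\theta\in[0,R]$ that have a best response $m\ge\theta$, and the set of those that have a best response $m\le\theta$. These sets cover $[0,R]$. They are closed, because $u$ is continuous and best responses lie in the compact set $[0,R]$. By (6), the first contains $0$ and the second contains $R$. Since $[0,R]$ is connected, they share a point $\theta^{\mathrm d}$.

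No optimal margin is zero, so $\theta^{\mathrm d}$ has one high and one low best response. By Lemma 1, all best responses to $\theta<\theta^{\mathrm d}$ are high and all best responses to $\theta>\theta^{\mathrm d}$ are low. They are therefore unique. ∎

### A.2 Proof of Lemma 3

Let $z^+$ and $z^-$ be the margins of $b^{\max}$ and $b^{\min}$. These efforts have equal payoffs, so $S\Phi(z^+)-C(b^{\max})^2/2\le S\Phi(z^-)$. Using (6), $S=CR^2/2$ and Lemma 2(i), we obtain
$$0<\frac C2\big(R^2-(b^{\max})^2\big)\le S\Phi(-z^+)+S\Phi(z^-)=o(\sqrt S).$$
Dividing by $R+b^{\max}\ge\sqrt{2S/C}$ gives $b^{\max}=R+o(1)$.

Now (4) gives $\phi(z^+)\sim\sigma\sqrt{2C/S}$. Hence $(z^+)^2=\ln S+O(1)$, and so $z^+=\sqrt{\ln S}+o(1)$. Substituting into $\theta^{\mathrm d}=b^{\max}-\sigma z^+$ proves (8). ∎

### A.3 Proof of Theorem 3

*Existence.* Consider the set of thresholds at which some pair of best responses, one per group, has selected mass at least $\alpha$. Consider also the set at which some pair has mass at most $\alpha$. These sets cover $\mathbb R$ and are closed, as in Appendix A.1. Both are nonempty: by (6), the mass tends to $1$ as $\theta\to-\infty$ and to $0$ as $\theta\to+\infty$. They therefore share a point, at which a mixture of the two pairs satisfies (2).

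*Uniqueness.* The threshold is unique by Lemma 1. The equation $g''(z)=0$ reads $-z\phi(z)=C\sigma^2/S$. It has at most two solutions, since $t\phi(t)$ increases strictly on $(0,1)$ and decreases strictly on $(1,\infty)$. By Rolle's theorem, (3) has at most three critical points, and hence at most two maximizers. If at most one group has two best responses, there is at most one free weight. The selected mass is strictly monotone in that weight, so (2) determines it.

*A continuum of equilibria.* For large $s$, let $t(s)$ be the dropout threshold for reward $s$ and $C=\sigma=1$. Dividing efforts and thresholds by $\sigma$, and payoffs by $C\sigma^2$, reduces the parameters $(S,C,\sigma)$ to this case with $s=S/(C\sigma^2)$. Their dropout threshold is thus $\sigma t(s)$.

By Lemma 3, we can choose large $s_1,s_2$ with $t(s_1)>t(s_2)>0$. Fix any $S>0$ and put
$$\sigma_G=\frac1{t(s_G)},\qquad C_G=\frac{S}{s_G\sigma_G^2}.$$
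These values arise in the model from any $\eta>\sigma_2$ and the distinct noise variances $\hat\sigma_G^2=\eta^4/\sigma_G^2-\eta^2$. Both groups now have dropout threshold $1$.

At this threshold, the selected mass is an affine function of the weights $(\tau_1,\tau_2)\in[0,1]^2$ on the high efforts. It is below $1/2$ at $(0,0)$, where both margins are negative, and above $1/2$ at $(1,1)$, where both are positive. For $\alpha=1/2$, a whole segment of weights therefore satisfies (2). ∎
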